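\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\bbS}{\mathbb{S}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

\title{Nonemptiness of $p$-adic Deligne--Lusztig spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $p$-adic Deligne--Lusztig space $X_w(b)$ of Ivanov is a disjoint union of pieces, each covered by a torsor $\dot X_{\dot w}(b)$ attached to a lift $\dot w$ of $w$. We decide which of these spaces are nonempty, for every quasi-split group, every Weyl group element, every lift and every $b$. The only obstruction comes from the Levi subgroup attached to the $\sigma$-support of $w$. For the analogous spaces attached to arbitrary parabolic subgroups, we find the smallest $\sigma$-conjugacy class that occurs, which decides their nonemptiness for basic $b$.
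\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Lusztig \cite{Lus} proposed to construct representations of $p$-adic groups by carrying the definition of Deligne--Lusztig varieties \cite{DL} over to loop groups. The proposal was developed in \cite{Boy} and \cite{CI}, among other works. Ivanov \cite{Iva1} then defined, for any unramified group, spaces $X_w(b)$ and $\dot X_{\dot w}(b)$ that depend on a Weyl group element and a $\sigma$-conjugacy class. Unlike their models over finite fields, these spaces can be empty. In this paper we determine when this happens.

\subsection{The spaces and the nonemptiness problem}
Let $F$ be a nonarchimedean local field, $L$ the completion of its maximal unramified extension, and $\sigma$ the Frobenius of $L/F$. Let $G$ be a quasi-split connected reductive $F$-group with a Borel subgroup $B=TU$, where $B$ and the maximal torus $T$ are defined over $F$. Let $W=N_G(T)(L)/T(L)$, with set of simple reflections $\bbS$. For $b\in G(L)$, $w\in W$ and a lift $\dot w\in N_G(T)(L)$ of $w$, put
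\begin{align*}
X_w(b)&=\{hB(L): h^{-1}b\sigma(h)\in B(L)\dot wB(L)\},\\
\dot X_{\dot w}(b)&=\{hU(L): h^{-1}b\sigma(h)\in U(L)\dot wU(L)\}.
\end{align*}
For unramified $G$ these are the $\overline{\mathbb F}_q$-points of Ivanov's spaces. Working with points loses nothing for our purpose (Remark \ref{sheaf}).

Let $\Omega_w$ be the set of lifts of $w$ modulo $\dot w\sim t^{-1}\dot w\sigma(t)$, $t\in T(L)$. Recording the $U(L)$-double coset of $h^{-1}b\sigma(h)$ gives a map
\[\alpha_{w,b}\colon X_w(b)\longrightarrow\Omega_w .\]
Ivanov shows that its fibers are open and closed, and that $\dot X_{\dot w}(b)$ is a pro-\'etale torsor over the fiber above $\dot w$. Thus there are two questions. When is $X_w(b)$ nonempty? What is the image of $\alpha_{w,b}$?

Let $J=\supp_\sigma(w)$ be the smallest $\sigma$-stable subset of $\bbS$ with $w\in W_J$, and let $P_J\supset M_J$ be the corresponding standard parabolic and Levi subgroups. As observed in \cite{Iva1}, $X_w(b)$ is empty unless the $\sigma$-conjugacy class $[b]$ meets $P_J(L)$. The converse and the second question are left open there.

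To our knowledge, earlier work on the second question concerns mainly Coxeter elements. See \cite{CI} and \cite{Iva2} for basic $b$, and \cite{Nie} for the Newton strata of Steinberg's cross-section. Much more is known for Iwahori double cosets. G\"ortz, He and Nie \cite{GHN} decide when such a coset meets the basic class, Viehmann \cite{Vie} finds the smallest class that it meets, and He \cite{He} treats other classes when the translation part is sufficiently regular. These results bear on $U(L)\dot wU(L)$ when the translation part of $\dot w$ can be moved deep into a suitable Weyl chamber, and they should give a second route to Corollary \ref{maincor}(1) below. For general $\dot w$ no such move exists (Example \ref{gl5}).

\subsection{Main results}
Let $\Gamma$ be the absolute Galois group of $F$. Write $\kappa_G\colon G(L)\to\pi_1(G)_\Gamma$ for the Kottwitz map, and $\kappa_J$ for that of $M_J$.

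\begin{thm}\label{mainthm}
Let $w\in W$, let $\dot w$ be any lift of $w$, and put $J=\supp_\sigma(w)$. For every $b\in G(L)$,
\[\dot X_{\dot w}(b)\neq\emptyset\quad\text{if and only if}\quad \kappa_J(\dot w)\in\kappa_J\bigl([b]\cap M_J(L)\bigr).\]
In particular, if $J=\bbS$, the only condition is $\kappa_G(\dot w)=\kappa_G(b)$.
\end{thm}

There is no hypothesis on $b$, on the length of $w$, on the ramification of $G$ or on the characteristic of $F$. The theorem answers both questions.

\begin{cor}\label{maincor}
Let $J=\supp_\sigma(w)$.
\begin{enumerate}
\item $X_w(b)\ne\emptyset$ if and only if $[b]$ meets $P_J(L)$, or equivalently $M_J(L)$.
\item The image of $\alpha_{w,b}$ is $\{\omega\in\Omega_w:\kappa_J(\omega)\in\kappa_J([b]\cap M_J(L))\}$.
\item If this image is nonempty, it is finite exactly when $w\sigma$ fixes no nonzero vector in the span of the coroots of $J$.
\end{enumerate}
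\end{cor}

Half of the proof works for any parabolic subgroup $P\subset G_L$. Let $V$ be its unipotent radical, let $g\in G(L)$, and put
\[\dot X_{P,g}(b)=\{hV(L):h^{-1}b\sigma(h)\in V(L)\,g\,\sigma(V(L))\}.\]
These sets include the $p$-adic analogues of the varieties that define Lusztig induction. Choose a parabolic subgroup $Q$ that is minimal among those containing $V$ and stable under $\Int(g)\circ\sigma$. After replacing $(P,g)$ by some $(hPh^{-1},hg\sigma(h)^{-1})$, we may assume that $Q=P_J$ is standard. Then $\sigma(J)=J$ and $g\in P_J(L)$. Let $\bar g$ be the image of $g$ in $M_J(L)$.

\begin{thm}\label{parthm}
The set of classes $[b]$ with $\dot X_{P,g}(b)\neq\emptyset$ has a least element. It is the class of a basic element of $M_J(L)$ with Kottwitz invariant $\kappa_J(\bar g)$.

In particular, for basic $b$, we have $\dot X_{P,g}(b)\ne\emptyset$ if and only if $\kappa_G(b)=\kappa_G(g)$ and $\chi(\bar g)$ has valuation zero for every $F$-rational character $\chi$ of $M_J$ that is trivial on the center of $G$.
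\end{thm}

When $P$ is not a Borel subgroup, we do not determine which larger classes occur.

\subsection{Ideas and sketch of proof}
We study which classes meet a coset $V(L)g$. Put $\theta=\Int(g)\circ\sigma$. The essential case is that $V$ lies in no proper $\theta$-stable parabolic subgroup.

The first step reduces to an elliptic situation, in which $g$ itself is basic. We move $P$ through the chambers of a hyperplane arrangement along the gradient flow of He and Nie \cite{HN}. At each wall we apply a form of the reduction of Deligne and Lusztig \cite[Proof of Theorem 1.6]{DL}, as is done at Iwahori level in \cite{GHN}. At some wall, $V$ falls into a proper stable parabolic subgroup. Multiplying $g$ by a single root element repairs this and still lowers the distance between $P$ and $\theta(P)$.

The second step produces the non-basic classes. If $w\sigma$ is elliptic, then $\sigma$-conjugation by $T(L)$ moves $\dot w$ through a lattice of full rank in the derived group. Going to infinity in this lattice erases any chosen letters from a reduced word of $w$. We arrange that the limit is a twisted Coxeter element of a Levi subgroup and lies in $[b]$. Since $[b]$ is open, it contains terms of the sequence.

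\subsection{Organization}
Section \ref{basics} collects preliminaries. Sections \ref{reduction} and \ref{elliptic} carry out the two steps. Section \ref{final} proves the results above and gives an application and examples.

\section{Basics on $\sigma$-conjugacy classes and parabolic subgroups}\label{basics}

\subsection{Notation}
From now on, subgroups are defined over $L$, and we use the same letter for a group and its $L$-points. The group $G=G(L)$ carries the valuation topology. Let $\varpi$ be a uniformizer of $F$, and let $S$ be the maximal $L$-split subtorus of $T$. A cocharacter $\lambda$ defines a parabolic subgroup $P(\lambda)$, whose roots are those nonnegative on $\lambda$.

We use the following results of Kottwitz \cite[\S\S4--6]{Kot1}, \cite[\S7]{Kot2}.
\begin{enumerate}
\item[(K1)] The map $\kappa_G$ is a functorial homomorphism. It is constant on $\sigma$-conjugacy classes, trivial on root subgroups, and surjective already on $T$.
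\item[(K2)] The slope gradings of the isocrystals attached to $g\in G$ define a fractional cocharacter $\nu_g$ of $G_L$, fixed by $\Int(g)\circ\sigma$. One calls $g$ \emph{basic} if $\nu_g$ is central. The map $\kappa_G$ is a bijection from the basic classes to $\pi_1(G)_\Gamma$.
\item[(K3)] Every class contains a basic element of $M_J$ for some $\sigma$-stable $J\subset\bbS$.
\end{enumerate}
Classes with the same Kottwitz invariant are ordered by the dominance order on their dominant Newton points.

\subsection{Two consequences of the Dieudonn\'e--Manin theorem}
If $(D,\Phi)$ is an isocrystal over $L$, then $1-\Phi$ is surjective. Indeed, one uses a geometric series in nonzero slope, and the surjectivity of $1-\sigma$ on $L$ in slope zero. The next two lemmas are well known.

\begin{lem}\label{open}
Every $\sigma$-conjugacy class is open in $G$.
\end{lem}
\begin{proof}
Let $\theta=\Int(b)\circ\sigma$, and let $\Phi=\Ad(b)\sigma$ on $\Lie G$. By the open mapping theorem for Banach spaces over $F$, there is $c>0$ such that each $Y$ can be written $(1-\Phi)X$ with $|X|\le c|Y|$. Let $e$ be an analytic chart at $1$, defined over $F$, whose differential is the identity. For small $Y$ and such an $X$,
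\[e(X)^{-1}e(Y)\theta(e(X))=e(Y'),\qquad |Y'|=O(|Y|^2).\]
Iterate. The product of the elements $e(X)$ converges, and so $e(Y)b\in[b]$.
\end{proof}

\begin{lem}\label{lang}
Let $\theta=\Int(g)\circ\sigma$. Let $M$ be a $\theta$-stable Levi subgroup of $G$, possibly $G$ itself, and let $R$ be the unipotent radical of a $\theta$-stable parabolic subgroup of $M$. Then every element of $R$ has the form $h^{-1}\theta(h)$ with $h\in R$.
\end{lem}
\begin{proof}
The sum of the coroots of $R$ is a cocharacter, canonical up to $R$-conjugacy. Its weights give a $\theta$-stable filtration of $R$ by normal subgroups. The graded pieces have canonical vector space structures \cite[Lemma 3.3.8]{CGP}, on which $\theta$ acts $\sigma$-linearly. Apply the surjectivity of $1-\Phi$ to each piece in turn.
\end{proof}

In particular, if $\sigma(J)=J$, every element of $P_J$ is $\sigma$-conjugate to its image in $M_J$.

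\subsection{Pairs}
A \emph{pair} $(P,g)$ consists of a parabolic subgroup $P$ and an element $g\in G$. We always write $V$ for the unipotent radical of $P$, and $\theta=\Int(g)\circ\sigma$. Put
\[\calB(P,g)=\{[vg]:v\in V\},\qquad d(P,g)=\dim P-\dim(P\cap\theta P).\]
Since $vg\sigma(v')$ is $\sigma$-conjugate to $v'vg$, the set $\calB(P,g)$ is also the set of classes that meet
\begin{equation}\label{twosided}
Vg\,\sigma(V)=V\,\theta(V)\,g .
\end{equation}
Thus $\dot X_{P,g}(b)\neq\emptyset$ if and only if $[b]\in\calB(P,g)$.

For a Levi subgroup $M$, let $A_M$ be the maximal split torus in $Z(M)\cap G_{\der}$, and put $\fra_M=X_*(A_M)\otimes\mathbb R$. The centralizer of $A_M$ is $M$. If $\theta M=M$, then $\theta$ permutes the roots of $A_M$, and therefore has finite order on $\fra_M$.

\begin{defn}
A pair $(P,g)$ is \emph{irreducible} if $V$ lies in no proper $\theta$-stable parabolic subgroup of $G$. It is \emph{elliptic} if $P$ has a $\theta$-stable Levi subgroup $M$ such that $M$ has no proper $\theta$-stable parabolic subgroup and $\fra_M^\theta=0$.
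\end{defn}

The set $\calB$, the number $d$ and irreducibility are unchanged by conjugation $(P,g)\mapsto(hPh^{-1},hg\sigma(h)^{-1})$, and by $g\mapsto vg$ with $v\in V$. Combining these, they are also unchanged by $g\mapsto vg$ with $v\in\theta V$.

\begin{lem}\label{basic}
If $(P,g)$ is elliptic, then $g$ is basic.
\end{lem}
\begin{proof}
Choose $n>0$ such that $\theta^n$ is trivial on $\fra_M$. For $\lambda\in X_*(A_M)$, the element $\lambda(\varpi)$ commutes with $(g\sigma)^n$. It therefore preserves all slope gradings and commutes with $\nu_g$. These elements are Zariski dense in $A_M$, so $\nu_g$ factors through $M$. The parabolic subgroup of $M$ defined by $\nu_g$ is $\theta$-stable, so $\nu_g$ is central in $M$. Its component in $\fra_M$ is fixed by $\theta$, hence zero.
\end{proof}

The first assertion of the next lemma is a special case of \cite[Proposition 3.3]{Lim}, which places a positive system between a radical closed set of roots and a parabolic closed set containing it. This case has a short direct proof.

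\begin{lem}\label{sandwich}
Let $P=MV$ and $Q$ be parabolic subgroups with $V\subset Q$. Then $P\cap Q$ is parabolic. Moreover, $M\cap Q$ is parabolic in $M$, and the image of $V$ in the Levi quotient of $Q$ is the unipotent radical of a parabolic subgroup.
\end{lem}
\begin{proof}
Write $P=P(\lambda)$ and $Q=P(\mu)$, with $\lambda,\mu$ cocharacters of a maximal split torus in $P\cap Q$. Since $V\subset Q$, no root is positive on $\lambda$ and negative on $\mu$. By negation, no root is negative on $\lambda$ and positive on $\mu$. Hence $P\cap Q=P(\lambda+\mu)$. This group equals $(M\cap Q)V$, which gives the second assertion. The image of $V$ in the centralizer of $\mu$ is the unipotent radical defined there by $\lambda$.
\end{proof}

\section{Reduction to elliptic pairs}\label{reduction}

\subsection{A gallery toward a fixed vector}
We need the gradient flow of \cite{HN} for an arrangement that need not be a reflection arrangement.

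\begin{lem}\label{flow}
Let $\theta$ be an isometry of a Euclidean vector space $E$ that preserves a finite set of linear hyperplanes, and suppose $E^\theta\ne0$. From any chamber $C_0$ there is a gallery $C_0,\dots,C_k$ with the following properties.
\begin{enumerate}
\item The closure of $C_k$ contains a nonzero vector of $E^\theta$.
\item Let $H$ be the wall between $C_{i-1}$ and $C_i$. Then $\theta H\neq H$. The common face of the two chambers contains a point $p$, lying on no other hyperplane, such that at least one of $\theta p$, $\theta^{-1}p$ is on the same side of $H$ as $C_i$.
\end{enumerate}
\end{lem}
Note that in (2) neither $\theta p$ nor $\theta^{-1}p$ lies on $H$.
\begin{proof}
The operator $D=\theta+\theta^{-1}-2$ is self-adjoint and negative semidefinite, with kernel $E^\theta$. As $t\to\infty$, the path $p(t)=e^{tD}p_0$ tends to the orthogonal projection of $p_0$ to $E^\theta$. If $p_0\in C_0$, the path never meets a $D$-stable hyperplane of the arrangement, and in particular no $\theta$-stable one.

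Consider the intersections of two distinct hyperplanes, and the subspaces $\{p\in H:Dp\in H\}$ for hyperplanes $H$ that are not $D$-stable. They have codimension two, so the flow lines through them fill a set of measure zero. Choose $p_0\in C_0$ outside this set, with nonzero projection to $E^\theta$.

Let $\alpha$ be an equation of $H$. Then $\alpha(p(t))$ is a nonzero real exponential sum, so it has finitely many zeros. At a zero $p=p(t)$, its derivative is $\alpha(\theta p)+\alpha(\theta^{-1}p)$. This is nonzero, and has the sign of the side that the path enters. The chambers visited by the path form the required gallery.
\end{proof}

\subsection{Crossing one wall}
Fix $g$ and a $\theta$-stable Levi subgroup $M$ that has no proper $\theta$-stable parabolic subgroup. The roots of $A_M$ cut $\fra_M$ into chambers, which correspond to the parabolic subgroups with Levi subgroup $M$. For $p\in\fra_M$, let $V_p$ be the unipotent radical of $P(p)$. Then $\theta V_p=V_{\theta p}$.

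Let $P=MV$ and $P'=MV'$ correspond to adjacent chambers, with wall $H\ne\theta H$. Let $p$ be a point of their common face that lies on no other hyperplane. Then
\[V=V_pN,\qquad V'=V_pN',\]
where $N$ and $N'$ are opposite unipotent radicals in the centralizer of $p$. Both normalize $V_p$. The roots of $A_M$ in $N$ are positive multiples of one equation of $H$. Hence, for each choice of sign,
\begin{equation}\label{side}
\begin{aligned}
N&\subset\theta^{\pm1}V_p&&\text{if $\theta^{\pm1}p$ is on the side of $P$,}\\
N'&\subset\theta^{\pm1}V_p&&\text{if $\theta^{\pm1}p$ is on the side of $P'$.}
\end{aligned}
\end{equation}

\begin{lem}\label{wall}
Suppose that at least one of $\theta p$, $\theta^{-1}p$ is on the side of $P'$.
\begin{enumerate}
\item We have $\calB(P',g)\subset\calB(P,g)$ and $d(P',g)\le d(P,g)$.
\item Suppose that $(P,g)$ is irreducible and $(P',g)$ is not. Then there is $y\in N$ such that $(P',yg)$ is irreducible,
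\[\calB(P',yg)\subset\calB(P,g),\qquad\text{and}\qquad d(P',yg)<d(P,g).\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\theta p$ is on the side of $P'$, then $V'g\subset V\theta(V)g$ by \eqref{side}, and we use \eqref{twosided}. If $\theta^{-1}p$ is on the side of $P'$, then $\theta N'\subset V$. For $n'\in N'$, $v\in V_p$ and $y\in N$, the element $n'vyg$ is $\sigma$-conjugate to $vy\,\theta(n')g\in Vg$. So in this case
\begin{equation}\label{ally}
\calB(P',yg)\subset\calB(P,g)\quad\text{for all }y\in N,
\end{equation}
and we take $y=1$.

The number $d(P,g)$ counts the hyperplanes separating the chambers of $P$ and $\theta P$, each weighted by the dimension of its group $N$. Passing to $P'$ changes only the contributions of $H$ and $\theta H$. Both have weight $e=\dim N$. The contribution of $H$ drops by $e$ if $\theta p$ is on the side of $P'$, and otherwise grows by $e$. The same holds for $\theta H$, with $\theta^{-1}p$ in place of $\theta p$. So $d(P',g)=d(P,g)-2e$ if both points are on the side of $P'$, and $d(P',g)=d(P,g)$ if only one is.

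(2) If one of $\theta^{\pm1}p$ were on the side of $P$, then by \eqref{side} every $\theta$-stable parabolic subgroup containing $V'$ would contain $N$, and hence $V$. This contradicts the hypothesis. So both points are on the side of $P'$, and \eqref{ally} holds.

Let $y\in N$. The groups $P'$ and $y^{-1}P'y$ have codimension $e$ in $P(p)$, so their intersection has codimension at most $e$ in each. Therefore
\[\dim\bigl(P'\cap y\,\theta(P')\,y^{-1}\bigr)=\dim(y^{-1}P'y\cap\theta P')\ge\dim(P'\cap\theta P')-e .\]
It follows that $d(P',yg)\le d(P',g)+e=d(P,g)-e$.

Now fix a maximal split torus of $M$ and a relative root group $U_a\subset N$. Then $U_{-a}\subset N'$. Take $y\in U_a\setminus\{1\}$. Let $Q\supset V'$ be a parabolic subgroup stable under $\Int(y)\circ\theta$. We must show that $Q=G$.

By \eqref{side},
\[Q\supset y\,\theta(V_p)\,y^{-1}\supset yU_{-a}y^{-1}.\]
The Bruhat decomposition in rank one gives $y=unu'$, where $u,u'\in U_{-a}$ and $n$ exchanges $U_a$ and $U_{-a}$. So $yU_{-a}y^{-1}=uU_au^{-1}$. Since $u\in V'\subset Q$, we get $y\in U_a\subset Q$. Hence $Q$ is $\theta$-stable.

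By Lemma \ref{sandwich}, $M\cap Q$ is a $\theta$-stable parabolic subgroup of $M$. It must be $M$, so $Q\supset P'$. But $P'$ is a maximal proper parabolic subgroup of $P(p)$, and $y\in P(p)\setminus P'$. Thus $Q\supset P(p)\supset V$. Since $(P,g)$ is irreducible, $Q=G$.
\end{proof}

\subsection{The reduction}

\begin{prop}\label{descent}
For every irreducible pair $(P,g)$ there is an elliptic pair $(P^*,g^*)$ with $\dim P^*\le\dim P$ and $\calB(P^*,g^*)\subset\calB(P,g)$. In particular, $Vg$ contains a basic element.
\end{prop}
\begin{proof}
The last assertion follows from the first by Lemma \ref{basic}. We prove the first by induction on $(d(P,g),\dim P)$, ordered lexicographically.

\smallskip\noindent\emph{Step 1: a stable Levi subgroup.}
We use the refinement of parabolic subgroups familiar from B\'edard's work \cite{Bed}. The group $P_1=(P\cap\theta P)V$ is parabolic, with unipotent radical $V_1=V(P\cap\theta V)$ \cite[4.4]{BoT}. The pair $(P_1,g)$ is irreducible because $V_1\supset V$, and $\calB(P_1,g)\subset\calB(P,g)$ by \eqref{twosided}. Moreover, $P_1\cap\theta P_1=(P\cap\theta P)\cap\theta P_1$ has codimension at most $\dim P-\dim P_1$ in $P\cap\theta P$. So $d(P_1,g)\le d(P,g)$. If $P_1\ne P$, we are done by induction.

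Suppose $P_1=P$, that is, $P\cap\theta V\subset V$. Write $P=P(\lambda)$ and $\theta P=P(\mu)$ using a common maximal split torus. Every root that vanishes on $\lambda$ then vanishes on $\mu$. The centralizers of $\lambda$ and $\mu$ have the same dimension, so they are one group $M$. Both $M$ and $\theta M$ are Levi subgroups of $\theta P$. After multiplying $g$ on the left by an element of $\theta V$, we may assume $\theta M=M$.

\smallskip\noindent\emph{Step 2: stable parabolic subgroups of $M$.}
Suppose that $M$ has a proper $\theta$-stable parabolic subgroup $P_M$, with unipotent radical $R$. Put $P_2=P_MV$. The pair $(P_2,g)$ is irreducible, and $d(P_2,g)=d(P,g)$. By Lemma \ref{lang}, every element of $VRg$ has the form $vh^{-1}g\sigma(h)$ with $v\in V$ and $h\in R$. This is $\sigma$-conjugate to $hvh^{-1}g\in Vg$. So $\calB(P_2,g)\subset\calB(P,g)$, and we are again done by induction.

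\smallskip\noindent\emph{Step 3: fixed vectors.}
Now $M$ has no proper $\theta$-stable parabolic subgroup. If $\fra_M^\theta=0$, then $(P,g)$ is elliptic. Otherwise, choose a $\theta$-invariant inner product on $\fra_M$ and apply Lemma \ref{flow} to the chamber of $P$. We obtain parabolic subgroups $P=P^{(0)},\dots,P^{(k)}$ with Levi subgroup $M$. The last one lies in $P(\xi)$ for a nonzero $\xi\in\fra_M^\theta$, so $(P^{(k)},g)$ is not irreducible.

Let $i\geq1$ be the least index such that $(P^{(i)},g)$ is not irreducible. Apply Lemma \ref{wall}(1) at the first $i-1$ walls, and Lemma \ref{wall}(2) at the next. This gives an irreducible pair $(P^{(i)},yg)$ with smaller $d$ and with $\calB(P^{(i)},yg)\subset\calB(P,g)$. The induction hypothesis applies to it.
\end{proof}

\section{Elliptic Borel pairs}\label{elliptic}

\subsection{Erasing one letter}
For $s\in\bbS$, let $\alpha_s$ be the simple root and $U_{\pm s}$ the two root groups. Let $G_s\subset G(L)$ be the subgroup that they generate. Put $T_s=T\cap G_s$, and let $N_s$ be the set of lifts of $s$ in $G_s$.

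\begin{lem}\label{erase}
Let $\lambda\in X_*(S)$ satisfy $s\lambda=-\lambda$ and $\langle\alpha_s,\lambda\rangle<0$. For all $n\in N_s$ and $t\in T_s$, there are elements $z_k\in U\lambda(\varpi^{2k})\,nU$ that converge to $t$ as $k\to\infty$.
\end{lem}
\begin{proof}
We first check that $U_sn'U_s$ meets $U_{-s}$ for every $n'\in N_s$. The group $G_s$ is a central quotient of $\SL_2(E)$, or of the quasi-split group $\SU_3$ of a separable quadratic extension $E'/E$, where $E/L$ is finite \cite[4.1]{BrT}. In both groups, such a double coset is determined by its lower left matrix entry $z\ne0$. In $\SL_2$, every $z$ occurs in a lower unitriangular matrix. In $\SU_3$, an element $z$ occurs provided that $-\mathrm{Tr}_{E'/E}(z)$ is a norm from $E'$. This always holds, since the residue field of $E$ is algebraically closed.

So we can choose $u\in U_{-s}\cap U_st^{-1}nU_s$. Put $a_k=\lambda(\varpi^k)$ and $z_k=ta_kua_k^{-1}$. Then $z_k\to t$, and $z_k\in Ua_kna_k^{-1}U=Ua_k^2nU$.
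\end{proof}

\subsection{Twisted Coxeter elements}
Let $J\subset\bbS$ be $\sigma$-stable. A \emph{$\sigma$-Coxeter element} of $W_J$ is a product, in any order, of one simple reflection from each $\sigma$-orbit in $J$. We recall a standard fact.

\begin{lem}\label{coxeter}
Every lift $n$ of a $\sigma$-Coxeter element $c$ of $W_J$ is basic in $M_J$.
\end{lem}
\begin{proof}
By Lemma \ref{basic}, applied to the pair $(B\cap M_J,n)$ in $M_J$, it suffices to show that $c\sigma$ fixes no nonzero vector in the span of the coroots of $J$. Suppose $c\sigma\xi=\xi$. Applying the factors $s$ of $c$ one at a time gives $\sigma\xi-\xi=\sum_s a_s\alpha_s^\vee$, where $a_s\alpha_s^\vee$ is the vector subtracted by $s$. The coefficients of $\sigma\xi-\xi$ sum to zero over each $\sigma$-orbit, so every $a_s$ vanishes. Thus $\xi$ is fixed by $\sigma$ and by each factor of $c$. It is then fixed by $W_J$, so $\xi=0$.
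\end{proof}

\subsection{All classes occur}

\begin{prop}\label{allclasses}
Let $(P,g)$ be an elliptic pair in which $P$ is a Borel subgroup. Then $\calB(P,g)$ contains every class $[b]$ with $\kappa_G(b)=\kappa_G(g)$.
\end{prop}
\begin{proof}
After conjugation, $P=B$ and the $\theta$-stable Levi subgroup is $T$. Then $g$ lifts some $w\in W$, and $\theta=w\sigma$ fixes no nonzero vector of $X=X_*(A_T)$. In particular $\supp_\sigma(w)=\bbS$. Otherwise the sum of the fundamental coweights outside $\supp_\sigma(w)$ would be fixed.

Choose $m>0$ with $mX\subset(\theta-1)X$, and put
\[\Lambda=\{\mu(\varpi):\mu\in mX\},\qquad Y=U\Lambda gU .\]
The group $\Lambda$ is stable under $W$. If $\mu=(\theta-1)\mu'$ and $t=\mu'(\varpi)$, then $\mu(\varpi)g=t^{-1}g\sigma(t)$. Since $T$ normalizes $U$, every class that meets $Y$ belongs to $\calB(B,g)$. By Lemma \ref{open}, it suffices to show that $[b]$ meets the closure $\overline Y$.

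By (K3), we may assume that $b$ is a basic element of $M_J$, where $\sigma(J)=J$. Take a reduced expression $w=s_1\cdots s_r$, and write
\[g=t_0n_1\cdots n_r,\qquad t_0\in T,\quad n_i\in N_{s_i}.\]
For each $\sigma$-orbit in $J$, choose one index $i$ such that $s_i$ lies in that orbit. Let $K$ be the set of chosen indices. Given arbitrary $t_i\in T_{s_i}$ for $i\notin K$, put
\[n=t_0x_1\cdots x_r,\qquad x_i=\begin{cases}n_i&\text{if }i\in K,\\ t_i&\text{if }i\notin K.\end{cases}\]

We claim that $n\in\overline Y$. For $i\notin K$, apply Lemma \ref{erase} with $\lambda\in mX$. It shows that $x_i$ is a limit of elements of $U\Lambda n_iU$. The same holds trivially for $i\in K$. Since the word is reduced and $\Lambda$ is $W$-stable,
\[t_0\,(U\Lambda n_1U)\cdots(U\Lambda n_rU)\subset U\Lambda gU=Y .\]
The claim follows.

The element $n$ lifts a $\sigma$-Coxeter element of $W_J$. By Lemma \ref{coxeter}, it is basic in $M_J$. By (K1),
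\[\kappa_J(n)=\kappa_J(t_0)+\sum_{i\notin K}\kappa_J(t_i),\qquad\kappa_G(t_0)=\kappa_G(g)=\kappa_G(b).\]
The kernel of $\pi_1(M_J)_\Gamma\to\pi_1(G)_\Gamma$ is generated by the classes of the absolute simple coroots outside $M_J$. The $\Gamma$-orbits of these coroots correspond to the $\sigma$-orbits in $\bbS\setminus J$. For $s$ in such an orbit, $\kappa_J(T_s)$ is the subgroup generated by the corresponding class. This follows from the functoriality and surjectivity of the Kottwitz map for the maximal torus of the rank one group.

Every $\sigma$-orbit in $\bbS\setminus J$ contains some $s_i$, and then $i\notin K$. We can therefore choose the $t_i$ so that $\kappa_J(n)=\kappa_J(b)$. By (K2) for $M_J$, we get $n\in[b]\cap\overline Y$.
\end{proof}

\section{Proof of main theorems and applications}\label{final}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{mainthm}]
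The set $U\dot wU$ lies in $P_J$. By Lemma \ref{lang}, each of its elements is $\sigma$-conjugate to its image in $M_J$. On that image $\kappa_J$ takes the value $\kappa_J(\dot w)$. So the condition is necessary.

Conversely, consider the pair $(B\cap M_J,\dot w)$ in $M_J$. By Lemma \ref{sandwich}, a parabolic subgroup of $M_J$ that contains $U\cap M_J$ is standard, say of type $I\subset J$. If it is stable under $\Int(\dot w)\circ\sigma$, then $\sigma(I)=I$ and $w\in W_I$, so $I=J$. Hence the pair is irreducible.

Apply Proposition \ref{descent} in $M_J$. The resulting elliptic pair $(P^*,g^*)$ has $P^*$ a Borel subgroup, by the dimension bound. Also $\kappa_J(g^*)=\kappa_J(\dot w)$, since the class of $g^*$ meets $(U\cap M_J)\dot w$. By Proposition \ref{allclasses}, every $m\in M_J$ with $\kappa_J(m)=\kappa_J(\dot w)$ is $\sigma$-conjugate to an element of $(U\cap M_J)\dot w$.
\end{proof}

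\begin{proof}[Proof of Corollary \ref{maincor}]
Part (2) restates the theorem. Part (1) follows from (2), Lemma \ref{lang}, and the surjectivity of $\kappa_J$ on $T$.

For (3), note first that $\kappa_J([b]\cap M_J)$ is finite. Indeed, the elements of $[b]\cap M_J$ have finitely many Newton points in $M_J$, and the Newton point determines $\kappa_J$ up to torsion. Let $\Gamma_0$ be the inertia group. By Kottwitz's description of the $\sigma$-conjugacy classes in a torus \cite[\S2]{Kot1}, $\Omega_w$ is a torsor under the coinvariants $(X_*(T)_{\Gamma_0})_{w\sigma}$. The fibers of $\kappa_J$ on $\Omega_w$ are torsors under the kernel of
\[(X_*(T)_{\Gamma_0})_{w\sigma}\longrightarrow\pi_1(M_J)_\Gamma .\]
This kernel is finitely generated. Its rank is the dimension of the fixed space of $w\sigma$ in the span of the coroots of $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{parthm}]
By Lemma \ref{sandwich}, the image $\bar V$ of $V$ in $M_J$ is the unipotent radical of a parabolic subgroup $\bar P$. By the minimality of $Q$, the pair $(\bar P,\bar g)$ in $M_J$ is irreducible. By Lemma \ref{lang}, the classes that meet $Vg$ are those that meet $\bar V\bar g$. Proposition \ref{descent} gives an element $m_0\in\bar V\bar g$ that is basic in $M_J$.

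Every $m\in\bar V\bar g$ satisfies $\kappa_J(m)=\kappa_J(m_0)$. So $\nu_{m_0}$ is the average of the Newton point of $m$ under the absolute Weyl group of $M_J$. This gives $[m_0]\le[m]$.

Finally, $\nu_{m_0}$ is $\Gamma$-invariant and central in $M_J$. Its pairing with an $F$-rational character $\chi$ of $M_J$ is the valuation of $\chi(\bar g)$. Hence $m_0$ is basic in $G$ exactly when this valuation vanishes for all $\chi$ trivial on the center of $G$.
\end{proof}

\begin{rem}\label{sheaf}
Ivanov's spaces are functors on perfect $\overline{\mathbb F}_q$-algebras. If such a functor has a point over a nonzero ring, it has one over some algebraically closed field. The necessity argument above works with that residue field, and the sets of $\sigma$-conjugacy classes of $G$ and $M_J$ do not depend on it \cite[Lemma 1.3]{RR}. So Theorem \ref{mainthm} and Corollary \ref{maincor} hold for the functors too.
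\end{rem}

\subsection{Application: sequences of Weyl group elements}
As over finite fields, one can attach a space to a sequence of lifts. It is nonempty exactly when $[b]$ meets the corresponding product of double cosets.

\begin{cor}
Let $\dot w_1,\dots,\dot w_r$ lift $w_1,\dots,w_r\in W$, and put $J=\bigcup_i\supp_\sigma(w_i)$. Then $[b]$ meets $U\dot w_1U\cdots U\dot w_rU$ if and only if
\[\kappa_J(\dot w_1\cdots\dot w_r)\in\kappa_J([b]\cap M_J).\]
\end{cor}
\begin{proof}
The product lies in $P_J$, and $\kappa_J$ is constant on its image in $M_J$. This gives necessity. The product is a union of $U$-double cosets, and it meets the Bruhat cell of the Demazure product of $w_1,\dots,w_r$. That element has $\sigma$-support $J$, so Theorem \ref{mainthm} gives sufficiency.
\end{proof}

\subsection{Examples}

\begin{exa}
Let $G=\GL_n$. Write the monomial matrix $\dot w$ in block diagonal form with as many blocks as possible. Let $n_i$ be the size of the $i$-th block, and $d_i$ the valuation of its determinant. Then $\dot X_{\dot w}(b)\ne\emptyset$ if and only if $(L^n,b\sigma)$ is a direct sum of isocrystals of ranks $n_i$ and degrees $d_i$.
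\end{exa}

\begin{exa}
Let $G$ be split, semisimple and simply connected, and let $w$ be elliptic. Then $\Omega_w$ has $\det(1-w)$ elements, and $\alpha_{w,b}$ is surjective for every $b$.
\end{exa}

\begin{exa}\label{gl5}
Let $G=\GL_5$, let $w$ be the permutation matrix of $(1\,2\,4)(3\,5)$, and let $\dot w=\lambda(\varpi)w$. The quantity
\[2(\lambda_1-\lambda_2)+4(\lambda_2-\lambda_3)+(\lambda_3-\lambda_4)+3(\lambda_4-\lambda_5)\]
equals $2(\lambda_1+\lambda_2+\lambda_4)-3(\lambda_3+\lambda_5)$. It therefore depends only on the class of $\dot w$ in $\Omega_w$. If it vanishes, no representative of that class has a noncentral dominant or antidominant translation part. Nevertheless $w$ has full support, so $\dot X_{\dot w}(b)\neq\emptyset$ for every $b$ whose determinant has valuation $\sum_i\lambda_i$.
\end{exa}

\end{document}
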